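\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[breaklinks=true,colorlinks=true]{hyperref}

\newcommand \on{\overline{\nabla}}
\newcommand \tR{\overline{R}}
\newcommand \tM{\overline{M}}
\newcommand \br{\mathbb{R}}
\newcommand \ad{\operatorname{ad}}
\newcommand \id{\operatorname{id}}
\newcommand \grad{\operatorname{grad}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}
\newcommand \ga{\mathfrak{a}}
\newcommand \gv{\mathfrak{v}}
\newcommand \gz{\mathfrak{z}}
\newcommand \gn{\mathfrak{n}}
\newcommand \gs{\mathfrak{s}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Totally geodesic submanifolds of Damek-Ricci spaces]{Totally geodesic submanifolds of Damek-Ricci spaces via Killing vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


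\subjclass[2020]{Primary 53C30, 53C40; Secondary 53C25, 53C35}
\keywords{Damek-Ricci space, totally geodesic submanifold, Killing vector field, transvection}

\begin{abstract}
We give a short proof of the theorem of Kim, Nikolayevsky and Park that a totally geodesic submanifold of a Damek-Ricci space is locally either a coset of a ``smaller'' Damek-Ricci subgroup or a rank-one symmetric space of negative curvature. Both cases come from a single curvature identity. The proof needs neither the spectral decomposition of a general Jacobi operator nor a formula for the covariant derivative of the curvature tensor.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

This paper is concerned with the classification of totally geodesic submanifolds of \emph{Damek-Ricci spaces}. Recall that such a space is a solvable Lie group $S$ with a left-invariant metric, whose Lie algebra $\gs = \ga \oplus \gv \oplus \gz$ is an extension of a generalised Heisenberg algebra $\gv \oplus \gz$ by a line $\ga = \br A$ (the definitions are given in Section~\ref{s:pre}). Damek-Ricci spaces are harmonic, although most of them are not symmetric \cite{DR}. Together with the flat and the rank-one symmetric spaces they exhaust the simply connected homogeneous harmonic manifolds \cite{Heb}.

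\medskip

Rouvi\`ere \cite{Rou} described the totally geodesic subgroups of $S$ which are tangent to $A$. Their cosets are \emph{homogeneous} totally geodesic submanifolds, that is, orbits of groups of isometries of $S$. Kim, Nikolayevsky and Park \cite[Theorem~1]{KNP} showed that, apart from geodesics, all other totally geodesic submanifolds are locally rank-one symmetric. They deduced that totally geodesic submanifolds of all known harmonic manifolds are harmonic. We give a new proof of their classification, in a form which also tells which case occurs. We view $A$ as a left-invariant vector field.

\begin{theorem} \label{t:main}
Suppose $S$ is a Damek-Ricci space, $M \subset S$ is a connected, totally geodesic submanifold of dimension at least $2$, and $x \in M$.
\begin{enumerate}[label=\emph{(\arabic*)},ref=\arabic*]
  \item \label{it:group}
  If $A$ is tangent to $M$ at $x$, then $M$ is a domain of the coset $xS'$ of a connected subgroup $S' \subset S$ with the Lie algebra $\ga \oplus \gv' \oplus \gz'$, where
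  \begin{equation} \label{eq:sub}
    \gv' \subset \gv, \qquad \gz' \subset \gz, \qquad [\gv',\gv'] \subset \gz', \qquad J_{\gz'}\gv' \subset \gv'.
  \end{equation}
  Thus $M$ is \emph{(}a domain of\emph{)} a homogeneous totally geodesic submanifold, and is locally isometric to the ``smaller'' Damek-Ricci space $S'$, which degenerates to a real hyperbolic space when $\gv'=0$ or $\gz'=0$.

  \item \label{it:symm}
  If $A$ is not tangent to $M$ at $x$, then $M$ is isometric to a domain of a rank-one symmetric space of negative curvature.
\end{enumerate}
\end{theorem}

The proof in \cite{KNP} is a case-by-case computation. It relies on the description of the eigenspaces of all the Jacobi operators of $S$ \cite[Theorem~4.2]{BTV}, in which the generic eigenvalues are the roots of a cubic, and on an explicit formula for their covariant derivatives. We replace all this by the identity
\begin{equation*}
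  \tR(X,A)Y = \on_{[A,X]}Y, \qquad X, Y \in \gs.
\end{equation*}
We may take $M$ complete, and then $A$ is either tangent or normal to $M$ at some point. If it is tangent, the identity says that the tangent space is closed under the Levi-Civita connection, which gives a subgroup. If it is normal, the identity says that certain right-invariant vector fields project to transvections of $M$, one in every direction, which gives a symmetric space. Beyond the definition, the only fact about $S$ which we quote is that its curvature is non-positive.

\medskip

Several ingredients are known. The above identity is standard in the theory of solvmanifolds (cf.\ \cite{Hei}). Projecting Killing fields to a totally geodesic submanifold is a classical device \cite[Chapter~VII, Theorem~8.9]{KN}. It is applied to transvections of a symmetric ambient space in \cite{BO}, and to other homogeneous spaces in \cite{OR}. Detecting symmetry by transvections is the idea behind the index of symmetry \cite{ORT}. Assertion~\eqref{it:group} is \cite[Lemma~2]{KNP} combined with \cite{Rou}; our proof of it has the same first step, but uses neither result. The absence of flats, which we check directly, also follows from \cite[Theorem~1.1]{IKPS}. What appears to be new is the passage to a point where $A$ is normal and the construction of transvections at that point (Lemmas~\ref{l:max} and~\ref{l:normal}).

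\section{Preliminaries}
\label{s:pre}

\subsection{Totally geodesic submanifolds}
\label{ss:tg}

Let $M$ be a connected, totally geodesic submanifold of a Riemannian manifold $\tM$. We write $\on$ and $\tR(X,Y)=[\on_X,\on_Y]-\on_{[X,Y]}$ for the Levi-Civita connection and the curvature tensor of $\tM$, and $\nabla$ and $R$ for those of $M$. By the Codazzi equation, every tangent space $L=T_xM$ is \emph{$\tR$-invariant}: $\tR(L,L)L \subset L$.

Let $K$ be a Killing field of $\tM$ and let $K^\top$ be its tangential component along $M$. As the shape operators of $M$ vanish,
\begin{equation} \label{eq:proj}
  \<\nabla_Y K^\top, Y'\> = \<\on_Y K, Y'\>, \qquad \text{for } Y, Y' \text{ tangent to } M.
\end{equation}
The right-hand side is skew-symmetric in $Y, Y'$, and so $K^\top$ is a Killing field of $M$.

Now suppose that $\tM$ is real analytic, complete, simply connected and of non-positive curvature. Then $\exp_x$ is an analytic diffeomorphism, so $\widehat M=\exp_x (T_xM)$ is a closed analytic submanifold diffeomorphic to $T_xM$. It coincides with $M$ near $x$, and hence its second fundamental form vanishes identically, by analyticity. The set of points $y \in M \cap \widehat M$ with $T_yM=T_y\widehat M$ is closed in $M$. It is also open, since near $y$ both submanifolds are swept out by the same geodesics. Thus $M$ is a domain of the complete, simply connected, totally geodesic submanifold $\widehat M$.

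\subsection{Damek-Ricci spaces}
\label{ss:DR}

A \emph{generalised Heisenberg algebra} is a metric, two-step nilpotent Lie algebra $\gn=\gv \oplus \gz$, where $\gz$ is the centre and $\gv = \gz^\perp$, in which the operators $J_Z$ on $\gv$ given by $\<J_ZU,V\>=\<[U,V],Z\>$ satisfy $J_Z^2=-\|Z\|^2\id$ for all $Z \in \gz$. Adjoin a unit vector $A \perp \gn$ such that $D=\ad_A$ acts as $\frac12 \id$ on $\gv$ and as $\id$ on $\gz$, and put $\ga=\br A$ and $\gs=\ga \oplus \gn$. The \emph{Damek-Ricci space} $S$ is the simply connected Lie group with the Lie algebra $\gs$, equipped with the resulting left-invariant metric. Its sectional curvature is non-positive (\cite{Dam}, \cite[\S 4.2]{BTV}), so all of Section~\ref{ss:tg} applies to $\tM=S$.

We regard the elements of $\gs=T_eS$ as left-invariant vector fields, and $D$ as a left-invariant field of endomorphisms. Note that $D$ is symmetric and that
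\begin{equation} \label{eq:D}
  \<DX,X\> \ge \tfrac12\big(\|X\|^2-\<X,A\>^2\big).
\end{equation}
For $X,Y,W \in \gs$, the Koszul formula reads
\begin{equation*}
  2\<\on_XY,W\>=\<[X,Y],W\>-\<[Y,W],X\>+\<[W,X],Y\>.
\end{equation*}
Since $D$ is symmetric and $A \perp [\gs,\gs]$, it gives $\on_AY=0$ for all $Y \in \gs$. As $\on_XY \in \gs$ and $[X,A]=-DX$, we obtain
\begin{equation} \label{eq:key}
  \on_AY=0, \qquad \on_XA=-DX, \qquad \tR(X,A)Y=\on_{DX}Y, \qquad \text{for } X,Y \in \gs.
\end{equation}
The Koszul formula also gives $\on_VZ=-\frac12J_ZV$ for $V \in \gv$ and $Z \in \gz$.

Because $\on A=-D$ is symmetric and $S$ is simply connected, $A=\grad h$ for some function $h$ on $S$. If $c$ is a curve of unit speed and $u=(h \circ c)'=\<A,\dot c\>$, then by \eqref{eq:D} and \eqref{eq:key},
\begin{equation} \label{eq:height}
  u'=-\<D\dot c,\dot c\>+\<A,\on_{\dot c}\dot c\> \le -\tfrac12(1-u^2)+\|\on_{\dot c}\dot c\|.
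\end{equation}

\section{Totally geodesic submanifolds of Damek-Ricci spaces}
\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Left translations are isometries preserving $A$, so we can take $x=e$. Put $L=T_eM$. By Section~\ref{ss:tg}, we can also assume that $M=\exp_eL$, so that $M$ is complete and simply connected.

\eqref{it:group} Let $A \in L$. By \eqref{eq:key} and $\tR$-invariance, $D^2X=-\tR(X,A)A \in L$ for all $X \in L$. The eigenspaces of $D^2$ are $\ga, \gv$ and $\gz$, and so $L=\ga \oplus \gv' \oplus \gz'$ for some subspaces $\gv' \subset \gv$ and $\gz' \subset \gz$. In particular, $L=\ga \oplus DL$. For $X,Y \in L$ we have $\on_AY=0$ and $\on_{DX}Y=\tR(X,A)Y \in L$. Therefore
\begin{equation*}
  \on_XY \in L, \qquad \text{for all } X,Y \in L.
\end{equation*}
It follows that $L$ is a subalgebra and that the corresponding connected subgroup $S'$ is totally geodesic. Being complete, $S'$ equals $\exp_eL=M$. The last two inclusions in \eqref{eq:sub} hold because $[U,V] \in L \cap \gz$ and $J_ZV=-2\on_VZ \in L \cap \gv$ for $U,V \in \gv'$ and $Z \in \gz'$.

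If both $\gv'$ and $\gz'$ are nonzero, then the restrictions of the operators $J_Z$, $Z \in \gz'$, to $\gv'$ make $\gv' \oplus \gz'$ a generalised Heisenberg algebra, and $S'$ is a Damek-Ricci space. Otherwise $\gv' \oplus \gz'$ is abelian, $D$ is a positive scalar on it, and $S'$ is a real hyperbolic space.

\eqref{it:symm} We begin by choosing a better base point.

\begin{lemma} \label{l:max}
If $A \notin L$, then $A$ is normal to $M$ at some point.
\end{lemma}
\begin{proof}
Let $\delta<1$ be the length of the orthogonal projection of $A$ to $L$, and let $r=2\delta/(1-\delta^2)$. Consider a geodesic $c$ of $M$ of unit speed with $c(0)=e$. The function $u=(h \circ c)'$ satisfies $u(0) \le \delta$ and, by \eqref{eq:height}, $u' \le -\frac12(1-u^2) \le 0$. If $u(t)>0$ for some $t \ge 0$, then $0<u \le \delta$ on $[0,t]$. Hence $0<u(t) \le \delta-\frac12(1-\delta^2)t$, that is, $t<r$.

So $h(c(t))$ is non-increasing for $t \ge r$, for every such geodesic. The maximum of $h$ on the compact set $\exp_e\{X \in L \, | \, \|X\| \le r\}$ is therefore its maximum on the whole of $M$. At a point of maximum, $A=\grad h$ is normal to $M$.
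\end{proof}

After another left translation we can assume that $A \perp L=T_eM$. The following lemma is the main step.

\begin{lemma} \label{l:normal}
If $A \perp L$, then $M$ is locally symmetric.
\end{lemma}
\begin{proof}
For $W \in \gs$, let $W^*$ be the right-invariant vector field with $W^*(e)=W$. Its flow consists of left translations, so it is a Killing field and it commutes with every left-invariant field $Y$. In particular,
\begin{equation} \label{eq:right}
  \on_YW^*=\on_WY \quad \text{at } e.
\end{equation}
The tangential components $K_W=(W^*)^\top$ are Killing fields of $M$. They span every tangent space of $M$, because the fields $W^*$ span every tangent space of $S$. The function $\|\nabla R\|^2$ is annihilated by all Killing fields of $M$ and is therefore constant. So it suffices to prove that $\nabla R=0$ at $e$.

Take $X \in L$ and put $K=K_{DX}$. For $Y,Y' \in L$, equations \eqref{eq:proj}, \eqref{eq:right} and \eqref{eq:key} give
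\begin{equation*}
  \<\nabla_YK,Y'\>=\<\on_{DX}Y,Y'\>=\<\tR(X,A)Y,Y'\>=\<\tR(Y,Y')X,A\>=0,
\end{equation*}
since $L$ is $\tR$-invariant and is orthogonal to $A$. Thus $\nabla K=0$ at $e$; in other words, $K$ is a \emph{transvection} of $M$ at $e$. At a point where $\nabla K$ vanishes, the Lie derivative of any tensor field along $K$ equals its covariant derivative along $K$. As $K$ is Killing, we get $\nabla_KR=\mathcal{L}_KR=0$ at $e$.

Finally, $\<K_{DX}(e),X\>=\<DX,X\> \ge \frac12\|X\|^2$ by \eqref{eq:D}. So the linear map $X \mapsto K_{DX}(e)$ from $L$ to itself is injective, and hence surjective. It follows that $\nabla R=0$ at $e$.
\end{proof}

Being complete, simply connected and locally symmetric, $M$ is a symmetric space \cite[Chapter~IV, Theorem~5.6]{Hel}. Its curvature is non-positive. It remains to show that the curvature is negative, for then $M$ contains no flat surfaces which are totally geodesic, and so has rank one.

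Suppose that orthonormal vectors $X,Y \in L$ span a plane $\sigma$ of zero curvature. The Jacobi operators of $M$ are semidefinite, so $R(Y,X)X=R(X,Y)Y=0$, and hence $R(\sigma,\sigma)\sigma=0$. In a symmetric space, every curvature-invariant subspace is tangent to a totally geodesic submanifold, which is again symmetric \cite[Chapter~IV, \S 7]{Hel}. Thus $\exp_e\sigma$ is a Euclidean plane which is totally geodesic in $M$, and therefore in $S$. Let $c$ be a circle of radius $3$ in that plane, parametrised by the arc length, so that $\|\on_{\dot c}\dot c\|=\frac13$. At a point of minimum of $h \circ c$ we have $u=0$ and $u' \ge 0$, whereas \eqref{eq:height} gives $u' \le -\frac12+\frac13<0$. This contradiction proves the theorem.
\end{proof}

\begin{remark*}
The Clifford relations were needed only for the quoted sign of the curvature and for recognising $S'$ as a Damek-Ricci space. More generally, let $S$ be a simply connected Lie group with a left-invariant metric of non-positive curvature. Suppose that for some unit vector $A \in \gs$, the subspace $A^\perp$ is an ideal on which $\ad_A$ is symmetric and positive definite, with the least eigenvalue $\lambda$. Replace $\frac12$ by $\lambda$ in \eqref{eq:D} and \eqref{eq:height}, take $r=\delta/(\lambda(1-\delta^2))$ in Lemma~\ref{l:max}, and use a circle of radius greater than $\lambda^{-1}$ in the last step. The same proof then shows that a connected, totally geodesic submanifold of $S$ of dimension at least $2$ is either a domain of a left coset of a subgroup tangent to $A$, or is isometric to a domain of a rank-one symmetric space of negative curvature.
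\end{remark*}

\begin{thebibliography}{IKPS}

\bibitem[BO]{BO}
J.\,Berndt, C.\,Olmos, \emph{On the index of symmetric spaces}, J. Reine Angew. Math. \textbf{737} (2018), 33--48.

\bibitem[BTV]{BTV}
J.\,Berndt, F.\,Tricerri, L.\,Vanhecke, \emph{Generalized Heisenberg groups and Damek-Ricci harmonic spaces}, Lecture Notes in Math. 1598, Springer, Berlin, 1995.

\bibitem[Dam]{Dam}
E.\,Damek, \emph{Curvature of a semi-direct extension of a Heisenberg type nilpotent group}, Colloq. Math. \textbf{53} (1987), 249--253.

\bibitem[DR]{DR}
E.\,Damek, F.\,Ricci, \emph{A class of nonsymmetric harmonic Riemannian spaces}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 139--142.

\bibitem[Heb]{Heb}
J.\,Heber, \emph{On harmonic and asymptotically harmonic homogeneous spaces}, Geom. Funct. Anal. \textbf{16} (2006), 869--890.

\bibitem[Hei]{Hei}
E.\,Heintze, \emph{On homogeneous manifolds of negative curvature}, Math. Ann. \textbf{211} (1974), 23--34.

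\bibitem[Hel]{Hel}
S.\,Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, New York, 1978.

\bibitem[IKPS]{IKPS}
M.\,Itoh, S.\,Kim, J.\,H.\,Park, H.\,Satoh, \emph{Hessian of Busemann functions and rank of Hadamard manifolds}, arXiv:1702.03646.

\bibitem[KNP]{KNP}
S.\,Kim, Y.\,Nikolayevsky, J.\,H.\,Park, \emph{Totally geodesic submanifolds of Damek-Ricci spaces and Einstein hypersurfaces of the Cayley projective plane}, arXiv:1902.08396.

\bibitem[KN]{KN}
S.\,Kobayashi, K.\,Nomizu, \emph{Foundations of differential geometry}, Vol.~II, Interscience, New York, 1969.

\bibitem[ORT]{ORT}
C.\,Olmos, S.\,Reggiani, H.\,Tamaru, \emph{The index of symmetry of compact naturally reductive spaces}, Math. Z. \textbf{277} (2014), 611--628.

\bibitem[OR]{OR}
C.\,Olmos, A.\,Rodr\'iguez-V\'azquez, \emph{Hopf fibrations and totally geodesic submanifolds}, arXiv:2302.11711.

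\bibitem[Rou]{Rou}
F.\,Rouvi\`ere, \emph{X-ray transform on Damek-Ricci spaces}, Inverse Probl. Imaging \textbf{4} (2010), 713--720.

\end{thebibliography}

\end{document}
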